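# Homotopy invariance for the homology of E₂ by counting cells

Claude

*Autonomous unpublished manuscript*

## 1. Results and previous work

Rings are commutative with 1, and homology has integer coefficients. The group $E_2(R)\subseteq SL_2(R)$ is generated by the matrices
$$x(f)=\begin{pmatrix}1&f\\0&1\end{pmatrix},\qquad y(f)=\begin{pmatrix}1&0\\f&1\end{pmatrix}\qquad(f\in R),$$
and $B(R)$ is the upper triangular subgroup of $SL_2(R)$. A ring is an *$S(m)$-ring* if it contains $u_1,\dots,u_m$ such that the sum of every nonempty subfamily is a unit. It has *many units* if it is an $S(m)$-ring for every $m$.

We prove the main theorem of Knudson [K], with an explicit range.

**Theorem A.** *Let $R$ be an integral domain. If $R$ is an $S(2n+1)$-ring, then*
$$H_q(E_2(R))\longrightarrow H_q(E_2(R[t]))$$
*is an isomorphism for $q\le n$. In particular, if $R$ has many units, it is an isomorphism for all $q$.*

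We also prove a stronger form of his second theorem.

**Theorem B.** *For every $i\ge0$, the homomorphism $x:t\mathbb Z[t]\to SL_2(\mathbb Z[t])$ induces an injection*
$$\textstyle\bigwedge^i t\mathbb Z[t]=H_i(t\mathbb Z[t])\longrightarrow H_i(SL_2(\mathbb Z[t])).$$
*Hence $H_i(E_2(\mathbb Z[t]))\to H_i(SL_2(\mathbb Z[t]))$ is nonzero. For $i\ge1$ its image has infinite rank, so $H_i(SL_2(\mathbb Z[t]))$ is not finitely generated.*

### Previous proofs

Knudson decomposes $E_2(R[t])$ as an amalgam, using Nagao's theorem [N] and a subgroup theorem of Serre [Se]. The Mayer–Vietoris sequence then reduces Theorem A to the statement that $B(R)\to B(R[t])$ is a homology isomorphism. This is the difficult step, and he quotes it from Nesterenko and Suslin [NS].

The proofs I know of that step and its variants ([NS]; see also [Sc], [H]) follow Suslin's method:

1. Reduce to coefficients in a prime field $k$.
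2. Describe the homology of an abelian group $M$ by exterior and divided powers, with extra care in characteristic 2.
3. Use the units to prove that $H_p(R^\times,H_q(M,k))=0$ for $q>0$.
4. Apply the Hochschild–Serre spectral sequence.

For Theorem B, Knudson partly computes the homology of $E_2(\mathbb Z[t])$ and of $SL_2(\mathbb F_p[t])$ for $p=2,3$. He deduces that the images of the classes $t^{l_1}\wedge\dots\wedge t^{l_i}$ are nonzero and distinct, and he conjectures that they have infinite order. That $H_1(SL_2(\mathbb Z[t]))$ has infinite rank was known from [GMV].

### What is new

**For Theorem A,** all four steps above are replaced by one pigeonhole argument (Lemma 1): *$n$ entries of a square matrix involve at most $2n$ row and column indices.* The argument works directly over $\mathbb Z$. It uses no spectral sequence or twisted coefficients, and it computes no homology group.

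**For Theorem B,** the homology computations are replaced by one homomorphism $SL_2(\mathbb Z[t])\to t\mathbb Q[t]$. This also proves Knudson's infinite-order conjecture.

Several ideas are borrowed. The reduction to triangular groups is Knudson's. The degree argument in Lemma 2 is classical (compare [N], [C]), and is included so that neither Nagao's nor Serre's theorem is assumed. Alternating sums over subfamilies of units come from [NS] and [Sc]. The operator in (2) below is a cross-effect in the spirit of Eilenberg and Mac Lane [EM]. The ring $\mathbb Z+t\mathbb Q[t]$ is a standard example in the study of generalized Euclidean algorithms. I could not search the literature, so attributions other than to [K] are from memory, and claims of novelty are to the best of my knowledge.

### Background used

Besides classifying spaces and cellular homology, we use three textbook facts.

- Inner automorphisms induce the identity on homology [B, II.6].
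- An amalgam $G_1*_CG_2$ over a common subgroup $C$ has an exact Mayer–Vietoris sequence [B, II.7]
$$\cdots\to H_q(C)\to H_q(G_1)\oplus H_q(G_2)\to H_q(G_1*_CG_2)\to H_{q-1}(C)\to\cdots.$$
- For Theorem B only: $H_i(V)\cong\bigwedge^iV$, naturally in the torsion-free abelian group $V$ [B, V.6].

## 2. The pigeonhole lemma

**Lemma 1.** *Let $R$ be an $S(m)$-ring and $M$ an $R$-module. Let $T=R^\times$ act on $M$ by $\tau\cdot v=\tau^2v$. Then $T\to M\rtimes T$ induces an isomorphism on $H_n$ whenever $2n<m$.*

*Proof.* Put $G=M\rtimes T$. For $a\in R$, define an endomorphism of $G$ by
$$\mu_a(v,\tau)=(a^2v,\tau).$$
If $a$ is a unit, then $\mu_a$ is conjugation by $(0,a)$, so $(\mu_a)_*=1$. The map $\mu_0$ is the retraction of $G$ onto $T$. It therefore suffices to show that $(\mu_0)_*=1$ on $H_n(G)$.

Choose $u_1,\dots,u_m$ as in the definition of an $S(m)$-ring. Let $N$ be the additive group of $m\times m$ matrices with entries in $M$, with $T$ acting entrywise. Consider the $T$-equivariant homomorphisms

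- $\delta:M\to N$, sending $v$ to $(u_iu_jv)_{i,j}$;
- $e_k:N\to N$, replacing row $k$ and column $k$ by zeros $(1\le k\le m)$;
- $\sigma:N\to M$, adding all the entries.

Extend them to the semidirect products by the identity on $T$. The $e_k$ commute. For $J\subseteq\{1,\dots,m\}$, put $e_J=\prod_{k\in J}e_k$ and $a_J=\sum_{i\notin J}u_i$. Since $\sum_{i,j\notin J}u_iu_j=a_J^2$, we have
$$\sigma e_J\delta=\mu_{a_J}.\tag{1}$$

We claim that
$$(1-e_{1*})\cdots(1-e_{m*})=0\quad\text{on }H_n(N\rtimes T).\tag{2}$$

Let $X$ be the standard (bar construction) classifying space of $M$. It has a single vertex, and $T$ acts on it by permuting cells. Let $ET$ be a contractible CW complex on which $T$ acts by freely permuting cells, and form the CW complex
$$Y=(ET\times X^{m\times m})/T.$$
This is the usual $K(N\rtimes T,1)$: it is a bundle over $ET/T$ with fibre $X^{m\times m}=K(N,1)$ and a section given by the vertex. The homomorphism $e_k$ is induced by the cellular self-map of $Y$ that sends the $X$-coordinates in row $k$ and column $k$ to the vertex. These self-maps commute.

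An $n$-cell of $Y$ is the image of a product cell $c\times\prod_{i,j}c_{ij}$ in which at most $n$ of the $c_{ij}$ differ from the vertex. These factors involve at most $2n<m$ indices. So for some $k$, every factor in row $k$ and column $k$ is already the vertex. The $k$-th self-map then fixes the cell pointwise, and $1-e_{k*}$ kills it. Since the factors in (2) commute, their product kills every cellular $n$-chain. This proves (2).

Expand (2), compose with $\sigma_*$ and $\delta_*$, and use (1). On $H_n(G)$ we obtain
$$\sum_J(-1)^{|J|}(\mu_{a_J})_*=0.$$
For $J=\{1,\dots,m\}$ we have $a_J=0$. For every other $J$, the element $a_J$ is a unit, so $(\mu_{a_J})_*=1$. Subtracting the identity $\sum_J(-1)^{|J|}=0$ leaves $(-1)^m\big((\mu_0)_*-1\big)=0$. ∎

## 3. The amalgam

Over any ring, for a unit $u$, put
$$w(u)=x(u)\,y(-u^{-1})\,x(u)=\begin{pmatrix}0&u\\-u^{-1}&0\end{pmatrix},\qquad w=w(1).$$
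Then $w(u)w(-1)=\operatorname{diag}(u,u^{-1})$, so $B\subseteq E_2$.

**Lemma 2.** *Let $R\subseteq D$ be integral domains and let $A=R+tD[t]$. The natural map*
$$E_2(R)*_{B(R)}B(A)\longrightarrow E_2(A)$$
*is an isomorphism.*

*Proof.* The map is onto because $w\,x(f)\,w^{-1}=y(-f)$.

For injectivity, call a nonzero column $(p,q)^{\mathsf T}\in A^2$ *high* if $\deg p>\deg q$, and *low* otherwise. Here $\deg0=-\infty$. Since $D$ is a domain, we have $A^\times=R^\times$ and the following two facts.

- An element of $B(A)\setminus B(R)$ has the form $\begin{pmatrix}u&f\\0&u^{-1}\end{pmatrix}$ with $u\in R^\times$ and $\deg f\ge1$. It sends a low column to the column $(up+fq,\;u^{-1}q)^{\mathsf T}$, which is high and nonconstant.
- An element of $E_2(R)\setminus B(R)$ is a constant matrix with nonzero lower left entry. It sends a high column to a low one, since the new bottom entry has degree $\deg p$ and the new top entry has degree at most $\deg p$.

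Write an element of the kernel as $g_0b_1g_1\cdots b_kg_k$, with $g_i\in E_2(R)$, $b_i\in B(A)$ and $k$ minimal. None of $b_1,\dots,b_k,g_1,\dots,g_{k-1}$ lies in $B(R)$, since such a factor could be merged with its two neighbours.

If $k\ge1$, the two facts show that the matrix $b_1g_1\cdots g_{k-1}b_k$ sends the low column $(0,1)^{\mathsf T}$ to a nonconstant column. But this matrix equals $g_0^{-1}g_k^{-1}$, which is constant. Hence $k=0$, and the element is $g_0=1$. ∎

## 4. Proof of Theorem A

Let $T=R^\times=R[t]^\times$, embedded as the diagonal matrices. Then $B(R)=R\rtimes T$ and $B(R[t])=R[t]\rtimes T$, with $T$ acting by squares. By Lemma 1, the inclusion of $T$ in each of these groups is a homology isomorphism in degrees at most $n$. Hence so is $B(R)\to B(R[t])$.

Lemma 2 with $D=R$ gives the exact sequence
$$\cdots\to H_q(B(R))\xrightarrow{\ \phi_q\ }H_q(E_2(R))\oplus H_q(B(R[t]))\to H_q(E_2(R[t]))\to\cdots.$$
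For $q\le n$, the second components of $\phi_q$ and $\phi_{q-1}$ are bijective. Thus $\phi_{q-1}$ is injective, so $H_q(E_2(R[t]))=\operatorname{coker}\phi_q$, and the summand $H_q(E_2(R))$ maps isomorphically onto this cokernel. ∎

## 5. Proof of Theorem B

Let $A=\mathbb Z+t\mathbb Q[t]$, a ring containing $\mathbb Z[t]$.

**Step 1: $SL_2(A)=E_2(A)$.** Take a matrix in $SL_2(A)$ with first column $(p,q)^{\mathsf T}$. We reduce it by left multiplication by $E_2(A)$. Suppose that $p$ and $q$ are both nonzero. Using $w$, arrange that $\deg p\ge\deg q$.

- If $j=\deg p-\deg q>0$, then $x(\lambda t^j)$ lowers $\deg p$ for a suitable $\lambda\in\mathbb Q$, and leaves $q$ unchanged.
- If the degrees are equal, choose coprime integers $c,d$ such that the leading terms cancel in $cp+dq$. A matrix in $SL_2(\mathbb Z)=E_2(\mathbb Z)$ with bottom row $(c,d)$ lowers $\deg q$ and does not raise $\deg p$.

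Each move lowers $\deg p+\deg q$, so eventually one entry is zero. Using $w$, we may take it to be $q$. The matrix then lies in $B(A)\subseteq E_2(A)$.

**Step 2: a homomorphism to $t\mathbb Q[t]$.** By Step 1 and Lemma 2,
$$SL_2(A)=SL_2(\mathbb Z)*_{B(\mathbb Z)}B(A),\qquad B(A)=\{\pm x(f):f\in A\}.$$
The homomorphism $B(A)\to t\mathbb Q[t]$ given by $\pm x(f)\mapsto f-f(0)$ vanishes on $B(\mathbb Z)$. Together with the zero map on $SL_2(\mathbb Z)$, it defines a homomorphism $\rho:SL_2(A)\to t\mathbb Q[t]$. The composite
$$t\mathbb Z[t]\xrightarrow{\ x\ }E_2(\mathbb Z[t])\subseteq SL_2(\mathbb Z[t])\xrightarrow{\ \rho\ }t\mathbb Q[t]$$
is the inclusion. On $H_i$ it induces the natural map $\bigwedge^it\mathbb Z[t]\to\bigwedge^it\mathbb Q[t]$.

For $i=0$ this is the identity of $\mathbb Z$. For $i\ge1$ it carries the infinite $\mathbb Z$-basis
$$t^{l_1}\wedge\dots\wedge t^{l_i}\qquad(1\le l_1<\dots<l_i)$$
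to a $\mathbb Q$-basis. These classes therefore have linearly independent images in $H_i(SL_2(\mathbb Z[t]))$, and those images come from $H_i(E_2(\mathbb Z[t]))$. All the assertions follow. ∎

## References

Only [B] is used in the proofs. The other works are cited for credit.

- **[B]** K. S. Brown, *Cohomology of Groups*, Graduate Texts in Mathematics 87, Springer, 1982.
- **[C]** P. M. Cohn, On the structure of the $GL_2$ of a ring, *Publ. Math. IHÉS* 30 (1966).
- **[EM]** S. Eilenberg and S. Mac Lane, On the groups $H(\Pi,n)$, II, *Ann. of Math.* 60 (1954).
- **[GMV]** F. Grunewald, J. Mennicke and L. Vaserstein, On the groups $SL_2(\mathbb Z[x])$ and $SL_2(k[x,y])$, *Israel J. Math.* 86 (1994).
- **[H]** K. Hutchinson, The third homology of $SL_2$ of local rings, *J. Homotopy Relat. Struct.* 12 (2017).
- **[K]** K. P. Knudson, Amalgamated free products, unstable homotopy invariance, and the homology of $SL_2(\mathbb Z[t])$, arXiv, March 1998.
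- **[N]** H. Nagao, On $GL(2,K[x])$, *J. Inst. Polytech. Osaka City Univ. Ser. A* 10 (1959).
- **[NS]** Yu. P. Nesterenko and A. A. Suslin, Homology of the general linear group over a local ring, and Milnor's $K$-theory, *Izv. Akad. Nauk SSSR Ser. Mat.* 53 (1989).
- **[Sc]** M. Schlichting, Euler class groups and the homology of elementary and general linear groups, *Adv. Math.* 320 (2017).
- **[Se]** J.-P. Serre, *Trees*, Springer, 1980.
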